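# Probing $R$-parity violation with a light neutralino through $B^0$–$\bar B^0$ mixing and neutron oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $R$-parity-violating coupling $\lambda''_{113}$, which is searched for in $B^+\to p$ plus missing energy, induces neutron–antineutron oscillations far more efficiently than previously estimated. No squark mixing is needed. The two $b$ quarks produced by the exchange of a GeV-scale bino are converted into $d$ quarks by one insertion of the Standard Model operator responsible for $B^0$–$\bar B^0$ mixing. We compute the resulting finite loop at leading order and express it through lattice matrix elements. For degenerate squarks, Super-Kamiokande data then imply $|\lambda''_{113}|/m_{\tilde q}^2<(2.4\text{–}3.8)\times10^{-8}\ \mathrm{GeV}^{-2}$ for neutralino masses of 1–4 GeV. This is three orders of magnitude below earlier oscillation estimates, is stronger than the limits quoted by BABAR and Belle, and does not depend on $B\to p$ form factors. We also treat non-degenerate squarks, compute the gluino contribution in the leading-logarithmic approximation, and estimate the corresponding effect for $\lambda''_{123}$.

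## 1 Introduction

In supersymmetry with $R$-parity violation (RPV) [1], a bino-like neutralino $\chi$ may be as light as a GeV [2]. If only baryon number is violated and $\chi$ is heavier than the proton, the proton remains stable. Dib, Helo, Lyubovitskij, Neill, Soffer and Wang [3] proposed to test this scenario in $B$-meson decays to a baryon and an invisible neutralino. They assumed a single coupling $\lambda''_{ij3}$ and no squark mixing. Their main result is that Belle II, with $50\ \mathrm{ab}^{-1}$, could reach $\lambda''_{113}/m_{\tilde q}^2=(1.5\text{–}2)\times10^{-8}\ \mathrm{GeV}^{-2}$.

The search has since been carried out on smaller samples. BABAR quotes limits on this ratio of $10^{-7}$–$10^{-6}\ \mathrm{GeV}^{-2}$ [4]. Belle has improved on them, with branching-fraction limits that extend down to the $10^{-6}$ level [5]. The same contact interactions have been constrained with LHC missing-energy data [6].

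Since the bino is a Majorana fermion, its exchange changes baryon number by two units. The known supersymmetric contributions to $n$–$\bar n$ oscillations use flavor mixing among squarks [7, 8], or electroweak boxes with left–right squark mixing [9, 10]. Neutron–bino mixing was studied in Ref. [11], and loops containing additional new couplings in Ref. [12].

Without squark mixing, two $b$ quarks must be removed by Standard Model (SM) interactions. Aitken, McKeen, Neder and Nelson [13] estimated this effect using two weak insertions with $b$-quark chirality flips. On that basis Ref. [3] found only $\lambda''_{113}/m_{\tilde q}^2\lesssim6\times10^{-4}\ \mathrm{GeV}^{-2}$. A recent hadronic treatment [14], which leaves out short-distance electroweak effects, tightens the underlying limit on $\Lambda_b$ mixing from $10^{-13}$ to $1.4\times10^{-16}$ GeV. This corresponds to about $2\times10^{-5}\ \mathrm{GeV}^{-2}$.

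In this work we remove both $b$ quarks at once, with the top-quark box of $B^0$–$\bar B^0$ mixing. This replaces $G_F^2m_b^2$ by roughly $G_F^2m_t^2$. The chirality flips cost nothing, because the remaining loop is dominated by momenta of order $m_b$. The closest earlier constructions are the boxes of Goity and Sher [9] and of Chang and Keung [10]. They also use CKM mixing to turn bottom flavor into down flavor, but they vanish without left–right squark mixing. To our knowledge, the contribution computed here has not been considered before.

Section 2 derives the oscillation amplitude. Section 3 evaluates it and discusses its uncertainties. Section 4 gives the bounds and compares them with other searches, and section 5 concludes. Two appendices contain the operator algebra and the gluino calculation.

## 2 Theoretical framework: effective Lagrangian and neutron–antineutron mixing

We first integrate out the squarks, then compute the loop, and finally take the hadronic matrix element.

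We use two-component spinors [15]. The left-handed fields $U,D,B$ are the conjugates of $u_R,d_R,b_R$, while $d,b$ denote the left-handed quarks. Greek indices label color. Parentheses denote spinor contractions, which are symmetric. With $\lambda\equiv\lambda''_{113}$ and the superpotential $\lambda\,\epsilon^{\alpha\beta\gamma}U_\alpha D_\beta B_\gamma$, the relevant terms are

$$
\begin{aligned}
\mathcal L={}&-\lambda\,\epsilon^{\alpha\beta\gamma}\big[\tilde U_\alpha(D_\beta B_\gamma)+\tilde D_\beta(U_\alpha B_\gamma)+\tilde B_\gamma(U_\alpha D_\beta)\big]\\
&-\sqrt2\,g'\sum_{f=U,D,B}Y_f\,\tilde f^*(\chi f)-\tfrac12m_\chi(\chi\chi)-m_b(b^\gamma B_\gamma)+\text{h.c.},
\end{aligned}\tag{2.1}
$$

where $Y_U=-2/3$ and $Y_D=Y_B=1/3$. This is the field content and normalization of Ref. [3]. The $\tilde D$ term has the opposite sign to the one printed there, as required by the color antisymmetry of the superpotential.

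Squark exchange gives $\sum_f\sqrt2g'\lambda Y_f\,O_f/m_{\tilde f}^2$, with

$$
O_U=\epsilon^{\alpha\beta\gamma}(\chi U_\alpha)(D_\beta B_\gamma),\quad
O_D=\epsilon^{\alpha\beta\gamma}(\chi D_\beta)(U_\alpha B_\gamma),\quad
O_B=\epsilon^{\alpha\beta\gamma}(\chi B_\gamma)(U_\alpha D_\beta).\tag{2.2}
$$

The Schouten identity gives $O_U+O_D+O_B=0$. At the scale $m_b$ we therefore have $\mathcal L_1=a_UO_U+a_DO_D$ and its conjugate, where

$$
a_U=-\sqrt2g'\eta\lambda\left(\frac{2}{3m_{\tilde u}^2}+\frac1{3m_{\tilde b}^2}\right),\qquad
a_D=\frac{\sqrt2g'\eta\lambda}{3}\left(\frac1{m_{\tilde d}^2}-\frac1{m_{\tilde b}^2}\right).\tag{2.3}
$$

The factor $\eta$ is the one-loop QCD running common to all three-quark operators of this type [16],

$$
\eta=\left[\frac{\alpha_s(m_b)}{\alpha_s(m_t)}\right]^{6/23}\left[\frac{\alpha_s(m_t)}{\alpha_s(m_{\tilde q})}\right]^{2/7}.\tag{2.4}
$$

For degenerate squarks, $a_D=0$ and $a_U=-\sqrt2g'\eta\lambda/m_{\tilde q}^2$.

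The second ingredient is the SM interaction for $B^0$–$\bar B^0$ mixing [17]. After a Fierz transformation it reads

$$
\mathcal L_2=-K\,(d^\dagger\bar\sigma^\mu b)(d^\dagger\bar\sigma_\mu b)=-2K\,(d^\dagger_\alpha d^\dagger_\beta)(b^\alpha b^\beta),\qquad
K=\frac{G_F^2m_W^2}{4\pi^2}(V_{tb}V_{td}^*)^2S_0\,\hat\eta_B .\tag{2.5}
$$

Here $S_0$ is the top-quark box function and $\hat\eta_B$ is the QCD factor at the scale $m_b$.

Consider two insertions of $\mathcal L_1$ and one of $\mathcal L_2$. We contract the two binos with each other, and each $B$ with one $b$. The result is a triangle with six external light quarks.

None of the contracted fields is conjugated, so only the mass terms of the propagators appear. For $(\xi,\zeta)=(\chi,\chi)$ or $(B,b)$, and external spinors $X$ and $Y$,

$$
\langle(\xi X)(\zeta Y)\rangle=\frac{im}{k^2-m^2}\,(XY).\tag{2.6}
$$

The third-order term carries a factor $i^3/2!$, and there are two equal ways of pairing the $b$ fields. At zero external momenta,

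$$
i\mathcal L_3=\frac{i^3}{2}\,(-2K)\cdot2\cdot I\,\mathcal O,\qquad
I=\int\!\frac{d^4k}{(2\pi)^4}\,\frac{im_\chi}{k^2-m_\chi^2}\left(\frac{im_b}{k^2-m_b^2}\right)^2 .\tag{2.7}
$$

The integral is finite. After a Wick rotation, with $x=m_\chi^2/m_b^2$,

$$
I=-\frac{m_\chi F(x)}{16\pi^2},\qquad
F(x)=\int_0^\infty\!\frac{t\,dt}{(t+1)^2(t+x)}=\frac{1-x+x\ln x}{(1-x)^2}.\tag{2.8}
$$

The function $F$ is positive, with $F(0)=1$ and $F(1)=1/2$. The two powers of $m_b$ from the chirality flips have thus canceled against the loop integral.

Equation (2.6) also fixes the operator:

$$
\begin{aligned}
\mathcal O&=(a_U^2+a_D^2)\,q_1+2a_Ua_D\,q_2,\\
q_1&=\epsilon^{\alpha\beta\gamma}\epsilon^{\alpha'\beta'\gamma'}(U_\alpha U_{\alpha'})(D_\beta D_{\beta'})(d^\dagger_\gamma d^\dagger_{\gamma'}),\\
q_2&=\epsilon^{\alpha\beta\gamma}\epsilon^{\alpha'\beta'\gamma'}(U_\alpha D_{\beta'})(D_\beta U_{\alpha'})(d^\dagger_\gamma d^\dagger_{\gamma'}).
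\end{aligned}\tag{2.9}
$$

Appendix A expresses these structures through the operators $Q_3$ and $Q_7$ of Ref. [18]. Up to Hermitian conjugation, parity and a common sign, $q_1=Q_3/8-Q_7/16$ and $q_2=Q_7/16$. Hence

$$
\mathcal L_3=-\frac{K\,m_\chi F(x)}{64\pi^2}\left[(a_U^2+a_D^2)\,Q_3-\tfrac12(a_U-a_D)^2\,Q_7\right].\tag{2.10}
$$

The matrix elements $\mathcal M_I=\langle\bar n|Q_I|n\rangle$ of Ref. [18] are normalized so that $\sum_IC_IQ_I+\text{h.c.}$ gives an inverse oscillation time $\delta_n=|\sum_IC_I\mathcal M_I|$. Isospin symmetry implies $\mathcal M_7=-\tfrac23\mathcal M_5$. We obtain

$$
\boxed{\;\delta_n=\frac{|K|\,m_\chi F(x)}{64\pi^2}\,\Big|(a_U^2+a_D^2)\,\mathcal M_3+\tfrac13(a_U-a_D)^2\,\mathcal M_5\Big|\;}\tag{2.11}
$$

The coefficients $a_U$ and $a_D$ share the phase of $\lambda$, and $|\mathcal M_5|\ll|\mathcal M_3|$. No choice of squark masses can therefore produce a cancellation in Eq. (2.11).

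## 3 Estimation of the oscillation amplitude

### 3.1 Numerical inputs

We take $|V_{tb}V_{td}|=8.6\times10^{-3}$, $S_0=2.31$ and $\hat\eta_B=0.84$, which give $|K|=3.2\times10^{-12}\ \mathrm{GeV}^{-2}$.

This normalization can be checked against $\Delta m_d=\frac23|K|\,m_Bf_B^2B_B(m_b)$. With $f_B^2B_B(m_b)=0.029\ \mathrm{GeV}^2$ one finds $3.3\times10^{-13}$ GeV, which is the measured value.

We use $m_b=4.18$ GeV, $g'=0.36$, and $\alpha_s=0.224,\ 0.108,\ 0.082$ at $m_b$, $m_t$ and 2 TeV. Then $\eta=1.31$. Heavier squarks increase $\eta$ slightly.

The lattice results, in the $\overline{\rm MS}$ scheme at 2 GeV, are [18]

$$
\mathcal M_3=-50(12)\times10^{-5}\ \mathrm{GeV}^6,\qquad
\mathcal M_5=-1.06(48)\times10^{-5}\ \mathrm{GeV}^6 .\tag{3.1}
$$

The one-loop anomalous dimension of $Q_3$ vanishes [19], so no running between $m_b$ and 2 GeV is needed at this order. The $\mathcal M_5$ term is a one-percent effect. For degenerate squarks,

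$$
\delta_n=1.13\times10^{-18}\ \mathrm{GeV}^4\times m_{\rm eff}\left|\frac{\lambda''_{113}}{m_{\tilde q}^2}\right|^2,\qquad m_{\rm eff}=m_\chi F(x).\tag{3.2}
$$

### 3.2 Uncertainties and neglected terms

The quoted error on $\mathcal M_3$ is 24%. It comes from a calculation at physical quark masses but at a single lattice spacing.

We have not computed the $O(\alpha_s)$ correction to the triangle. The product $a_U^2K$ scales as $\alpha_s(\mu)^{6/23}$. Varying $\mu$ between $m_b/2$ and $2m_b$, in this product and in the $b$ mass inside $F$, changes the amplitude by less than about 20%.

External momenta and soft gluons give corrections of order $m_n^2/m_b^2\simeq5\%$. This holds also for a light bino, because the integral (2.8) is dominated by $k\sim m_b$ even as $x\to0$. We assign 30% to all these effects together.

Two separate $b\to d$ transitions lack the top-quark enhancement. Their short-distance part is smaller by about $m_b^2/(S_0m_W^2)\sim10^{-3}$. They also produce a bino-pole term of order

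$$
\delta_n^{\rm pole}\sim(\theta\,a_U\kappa)^2\,\frac{m_\chi}{m_\chi^2-m_n^2}.\tag{3.3}
$$

Here $\kappa\sim10^{-2}\ \mathrm{GeV}^3$ is a three-quark matrix element, and $\theta\sim G_F|V_{td}|m_bm_n/4\pi^2\sim10^{-8}$ measures the weak transition. Ref. [14] finds $\theta\simeq3\times10^{-9}$. The pole term is then below 10% of Eq. (3.2) at $m_\chi=1$ GeV, and below 1% at 2.5 GeV.

Squark mixing, if present, adds the contributions of Refs. [7–11]. These depend on independent parameters, and we assume that they do not accidentally cancel Eq. (2.11).

### 3.3 Gluino contribution

The gluino is absent from the effective Lagrangian of Ref. [3], but it can replace the bino in the triangle. For degenerate squarks it generates $Q_3$ alone. Appendix B shows that, in the leading-logarithmic approximation, Eq. (3.2) then holds with

$$
m_{\rm eff}=\big|m_\chi F(x)+e^{i\varphi}m_G\big|,\qquad m_G\simeq1.2\ \mathrm{GeV}\times\frac{2\ \mathrm{TeV}}{m_{\tilde g}},\tag{3.4}
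$$

where $\varphi$ is the relative phase of the two gaugino masses. Non-logarithmic terms could change $m_G$ by some 50%.

The gluino strengthens the bound whenever $|\varphi|\le\pi/2$. It weakens the bound substantially only if $\varphi\simeq\pi$ and $m_G\simeq m_\chi F$. At the central value of $m_G$, with $m_{\tilde g}>2.2$ TeV, an exact cancellation requires $m_\chi\lesssim1.3$ GeV. For $m_{\tilde g}\gtrsim10$ TeV the bound changes by less than 20% for any phase. Our reference results assume a decoupled gluino.

### 3.4 Estimate for strange final states

The same loop generates operators of flavor $(uds)^2$ in two ways. For $\lambda''_{123}$, one replaces $D$ by the strange field. For $\lambda''_{113}$, one uses the $B_s$-mixing operator, whose coefficient is larger by $|V_{ts}/V_{td}|^2\simeq23$.

Such operators are constrained by $pp\to K^+K^+$ [20]. That search has been translated into a limit on $\Lambda$–$\bar\Lambda$ mixing, with $\delta_\Lambda^{\max}\sim10^{-32}$ GeV in Refs. [14, 21] and $10^{-30}$ GeV in Ref. [13]. If the $\Lambda$ matrix elements are similar to those of the neutron, then at $m_\chi=2.5$ GeV

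$$
\left\{\frac{|\lambda''_{123}|}{m_{\tilde q}^2},\ \frac{|\lambda''_{113}|}{m_{\tilde q}^2}\right\}\lesssim\{7,\ 1.5\}\times10^{-8}\ \mathrm{GeV}^{-2}\left(\frac{\delta_\Lambda^{\max}}{10^{-32}\ \mathrm{GeV}}\right)^{1/2}.\tag{3.5}
$$

The first entry may be compared with the limit $10^{-6}\ \mathrm{GeV}^{-2}$ of Ref. [3]. The required matrix elements have not been computed on the lattice, so Eq. (3.5) is an order-of-magnitude estimate only. We do not use it below.

## 4 Results for the RPV parameters

Super-Kamiokande obtains $\tau_{n\bar n}>4.7\times10^8$ s at 90% confidence level [22], or $\delta_n<1.4\times10^{-33}$ GeV. Equation (3.2) then gives our main result,

$$
\boxed{\;\frac{|\lambda''_{113}|}{m_{\tilde q}^2}<3.5\times10^{-8}\ \mathrm{GeV}^{-2}\left(\frac{1\ \mathrm{GeV}}{m_{\rm eff}}\right)^{1/2}\;}\tag{4.1}
$$

Table 1 lists the values. The bound depends only weakly on $m_\chi$, and it continues past the endpoint of $B^+\to p\chi$ at 4.34 GeV.

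| $m_\chi$ [GeV] | $m_\chi F$ [GeV] | Reference | Conservative | $m_{\tilde g}=2.5$ TeV, $\varphi=0$ |
|---|---|---|---|---|
| 1 | 0.88 | 3.8 | 5.1 | 2.6 |
| 2 | 1.46 | 2.9 | 4.0 | 2.3 |
| 2.5 | 1.66 | 2.7 | 3.7 | 2.2 |
| 3 | 1.83 | 2.6 | 3.6 | 2.1 |
| 4 | 2.06 | 2.4 | 3.4 | 2.0 |
| 10 | 2.36 | 2.3 | 3.1 | 1.9 |

*Table 1. Upper bounds on $|\lambda''_{113}|/m_{\tilde q}^2$ in units of $10^{-8}\ \mathrm{GeV}^{-2}$. The conservative column lowers $|\mathcal M_3|$ by one standard deviation and the amplitude by a further 30%.*

For non-degenerate squarks and a decoupled gluino, Eq. (4.1) holds with

$$
\frac1{m_{\tilde q}^4}\ \to\ \left(\frac2{3m_{\tilde u}^2}+\frac1{3m_{\tilde b}^2}\right)^2+\frac19\left(\frac1{m_{\tilde d}^2}-\frac1{m_{\tilde b}^2}\right)^2 .\tag{4.2}
$$

If only $\tilde u$, $\tilde b$ or $\tilde d$ contributes, the bound weakens by a factor $3/2$, $3/\sqrt2$ or $3$, respectively. The free-neutron limit $\tau_{n\bar n}>0.86\times10^8$ s [23] needs no nuclear input and gives bounds that are weaker by a factor 2.3.

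For degenerate squarks, both $\delta_n$ and $\mathrm{Br}(B^+\to p\chi)=R\,|a_U|^2$ are proportional to $|a_U|^2$. The comparison with $B$ factories is therefore independent of $g'$, $\eta$ and $m_{\tilde q}$. Equation (4.1) is equivalent to

$$
|a_U|^2<5.5\times10^{-16}\ \mathrm{GeV}^{-3}/m_{\rm eff}.\tag{4.3}
$$

We compute $R$ from the width formula of Ref. [3] and its $\tilde u$-channel form factors, which are the matrix elements of $O_U$. Table 2 shows the outcome.

| $m_\chi$ [GeV] | 1 | 2 | 2.5 | 3 | 4 |
|---|---|---|---|---|---|
| $R$ [$10^8\ \mathrm{GeV}^4$] | 7.9 | 6.6 | 5.8 | 4.8 | 2.3 |
| Largest allowed $\mathrm{Br}(B^+\to p\chi)$ [$10^{-7}$] | 4.9 | 2.5 | 1.9 | 1.4 | 0.6 |
| $\lvert\lambda''_{113}\rvert/m_{\tilde q}^2$ giving $\mathrm{Br}=10^{-6}$ [$10^{-8}\ \mathrm{GeV}^{-2}$] | 5.3 | 5.8 | 6.3 | 6.9 | 9.8 |

*Table 2. Consequences of the reference bound for $B^+\to p\chi$.*

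The allowed branching fraction is 2 to 16 times smaller than $10^{-6}$, the lower end of the range quoted by Belle [5]. The bound on the coupling is also below the whole range quoted by BABAR [4]. These are comparisons with quoted ranges rather than with individual scan points. Near $m_\chi=1$ GeV the margin over Belle is comparable to our theoretical uncertainty. The entries of Table 2 inherit the sizable uncertainty of the $B\to p$ form factors [24], whereas Eq. (4.1) does not.

At the LHC, Ref. [6] excludes contact scales up to 11 TeV using missing energy and a $b$ jet. In its partonic cross section for $ud\to\bar b\chi$, the most favorable operator has weight 24 and $O_U$ has weight 2. Assigning the 11 TeV to the former and rescaling the total rate gives

$$
\frac{|\lambda''_{113}|}{m_{\tilde q}^2}\lesssim\frac{\sqrt{12}}{\sqrt2g'\,(11\ \mathrm{TeV})^2}\simeq6\times10^{-8}\ \mathrm{GeV}^{-2}.\tag{4.4}
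$$

This rough translation is about twice as weak as Eq. (4.1). For squarks light enough to be produced resonantly, LHC searches [25] can be stronger than both our bound and the $B$-factory limits. We have not recast those searches.

## 5 Discussion and Conclusions

A light bino with $\lambda''_{113}\neq0$ generates neutron oscillations through the SM operator for $B^0$–$\bar B^0$ mixing, even when squark mixing vanishes. The amplitude, Eq. (2.11), is fixed at leading order by a finite loop, a coefficient tested by $\Delta m_d$, and essentially one lattice matrix element.

Existing data give $|\lambda''_{113}|/m_{\tilde q}^2<2.7\times10^{-8}\ \mathrm{GeV}^{-2}$ at $m_\chi=2.5$ GeV. This is $2\times10^4$ times stronger than the oscillation bound in Ref. [3], and about 800 times stronger than the one that follows from Ref. [14]. For 2 TeV squarks it means $|\lambda''_{113}|<0.11$.

The present bound comes within a factor of about two of the sensitivity projected in Ref. [3] for the full Belle II data set, but does not surpass it. An oscillation-time sensitivity of $3\times10^9$ s, the scale targeted by NNBAR [26], would give $(1.0\text{–}1.5)\times10^{-8}\ \mathrm{GeV}^{-2}$ and so reach or exceed that projection. For $\lambda''_{123}$ we have only the estimate (3.5). The mechanism does not improve the limits on $\lambda''_{213}$ and $\lambda''_{223}$, since it does not remove charm quarks.

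The bound relies on the Majorana mass of $\chi$. It therefore does not apply to the Dirac dark antibaryon of $B$-mesogenesis [27], and the two kinds of experiment can distinguish these possibilities. A signal in $B^+\to p$ plus missing energy well above the values of Table 2 would disfavor a bino, barring the cancellations noted in section 3. A bino signal just below them would predict neutron oscillations close to the current limit.

## A Reduction of the six-quark operators

Let $P_{ij}=(u_iu_j)_R$, $P'_{ij}=(d_id_j)_R$ and $\Sigma_{ij}=(d_id_j)_L$, where Latin indices now denote color. All three are symmetric. Split the remaining diquark as

$$
(u_id_j)_R=S_{ij}+\tfrac12\epsilon_{ijk}A_k,
$$

with $S$ symmetric. The standard operators [18, 28] of chirality $RRL$ are then

$$
\mathcal O^1=4\epsilon_{ikm}\epsilon_{jln}P_{ij}P'_{kl}\Sigma_{mn},\qquad
\mathcal O^2=4\epsilon_{ikm}\epsilon_{jln}S_{ij}S_{kl}\Sigma_{mn},\qquad
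\mathcal O^3=2A_mA_n\Sigma_{mn}.\tag{A.1}
$$

We use the following relations from Ref. [18]:

$$
\mathcal O^2-\mathcal O^1=3\mathcal O^3,\qquad Q_3=-4\mathcal O^3,\qquad Q_7=-\tfrac43\mathcal O^1-\tfrac83\mathcal O^2 .\tag{A.2}
$$

Our $Q_3$ and $Q_7$ are the $L\leftrightarrow R$ images of those in Ref. [18], which affects their matrix elements only by a common sign. Solving Eq. (A.2) gives

$$
\mathcal O^1=\tfrac12Q_3-\tfrac14Q_7,\qquad \mathcal O^2=-\tfrac14(Q_3+Q_7).\tag{A.3}
$$

After Hermitian conjugation of Eq. (2.9), $q_1=\mathcal O^1/4$ by inspection.

In $q_2$ we decompose both $ud$ diquarks. There are three kinds of term.

- The $SS$ term is $-\mathcal O^2/4$. The sign arises from exchanging $\alpha'$ and $\beta'$ in the second $\epsilon$ tensor.
- The $SA$ terms vanish, because $\mathbf 6\otimes\mathbf 6\otimes\bar{\mathbf 3}$ contains no singlet.
- The $AA$ term is $\tfrac12A_mA_n\Sigma_{mn}=\mathcal O^3/4$. This follows from

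$$
\epsilon_{\alpha\beta\gamma}\,\epsilon_{\alpha\beta'm}\,\epsilon_{\alpha'\beta'\gamma'}\,\epsilon_{\alpha'\beta n}=\delta_{\gamma m}\delta_{\gamma'n}+\delta_{\gamma n}\delta_{\gamma'm}.\tag{A.4}
$$

Therefore

$$
q_1=\tfrac18Q_3-\tfrac1{16}Q_7,\qquad q_2=\tfrac14(\mathcal O^3-\mathcal O^2)=\tfrac1{16}Q_7 .\tag{A.5}
$$

As a check, take $\mathcal L_1=O_B$, that is, $a_U=a_D=-1$. Equation (A.5) gives $\mathcal O=Q_3/4$. If we instead contract $O_B$ directly, the $\chi$ and $b$ lines form a closed spinor loop, which contributes a factor $-2$. This gives $\mathcal O=-2A_mA_n\Sigma_{mn}=Q_3/4$, in agreement.

## B Gluino exchange

For the gluino, $g'Y_f$ is replaced by $g_sT_f^A$, where $T_f^A$ acts on the color index of $f$ in the $\epsilon$ tensor. For degenerate squarks, $a_U$ and $a_D$ become proportional to $T_U^A-T_B^A$ and $T_D^A-T_B^A$.

We use $T^A\otimes T^A=\frac12(\Pi-\frac13)$, where $\Pi$ exchanges two color indices. The $\frac13$ terms cancel in the differences. Any exchange that places $\gamma$ and $\gamma'$ in the same $\epsilon$ tensor vanishes against the symmetric $(d^\dagger_\gamma d^\dagger_{\gamma'})$.

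What remains in the $UU$ term is $\frac12(\Pi_{\alpha\alpha'}+\Pi_{\gamma\gamma'})=1$, and likewise in the $DD$ term. In the $UD$ term it is $\frac12(\Pi_{\alpha\beta'}+1)$, which keeps only the $SS$ part of $q_2$. The sum is

$$
2q_1+2\left(-\tfrac14\mathcal O^2\right)=\tfrac12(\mathcal O^1-\mathcal O^2)=\tfrac38Q_3 .\tag{B.1}
$$

The corresponding bino result is $Q_3/8$, so effectively $g'^2\to3g_s^2$.

For a heavy gaugino, $m_\chi F$ becomes $(m_b^2/m_{\tilde g})\int d\ln k^2$. The logarithm runs from $m_b$ to about $m_t$, above which the SM box is no longer pointlike.

To resum it we need the running of the local operator $(UDB)^2$. For fermions of one chirality, the one-loop anomalous dimension in units of $\alpha_s/4\pi$ is

$$
\gamma=-2\sum_{i<j}(T_i\cdot T_j)(\sigma_i\cdot\sigma_j).
$$

Lorentz and color invariance allow two pair structures, and their coefficients are fixed by the scalar and tensor currents, for which $\gamma=-8$ and $8/3$.

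We write this sum in terms of color, spin and flavor exchange operators, as in color-spin counting for dibaryons [29]. Fermi statistics gives

$$
(T_i\cdot T_j)(\sigma_i\cdot\sigma_j)=-\Pi^{\rm f}-\tfrac12\Pi^{\rm c}-\tfrac13\Pi^{\rm s}+\tfrac16 .\tag{B.2}
$$

For a six-quark color and spin singlet, $\sum\Pi^{\rm c}=-3$ and $\sum\Pi^{\rm s}=3$. Hence $\gamma=2\sum\Pi^{\rm f}-6$. For isospin 1 and isospin 3 this gives 4 and 24, reproducing Ref. [19].

The gluino-induced operator is a singlet of the SU(3) acting on $(U,D,B)$, because the superpotential is. Thus $\sum\Pi^{\rm f}=-3$ and $\gamma=-12$, so its coefficient is enhanced by $\eta^3$ at $m_b$.

With $\beta_0=23/3$, this coefficient scales as $\alpha_s^{6/\beta_0}$. In addition $m_b^2\propto\alpha_s^{8/\beta_0}$ and $K\propto\alpha_s^{-2/\beta_0}$, while $Q_3$ does not run. The resummed logarithm is

$$
L=\int_{m_b^2}^{m_t^2}\!d\ln\mu^2\left[\frac{\alpha_s(\mu)}{\alpha_s(m_b)}\right]^{36/23}
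=\frac{12\pi}{13\,\alpha_s(m_b)}\left\{1-\left[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\right]^{13/23}\right\}=4.4 .\tag{B.3}
$$

Dividing by the bino prefactor $g'^2\eta^2$, with $g_s$ evaluated at 2 TeV, we find

$$
m_G=\frac{3g_s^2}{g'^2}\,\eta\,\frac{m_b^2L}{m_{\tilde g}}\simeq\frac{2.4\times10^3\ \mathrm{GeV}^2}{m_{\tilde g}},\tag{B.4}
$$

which is the value used in Eq. (3.4).
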